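\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\bC}{\mathbb C}
\newcommand{\p}{\partial}
\newcommand{\Hes}{\operatorname{Hes}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The Vanishing Conjecture in Low Dimensions]
{Hessian Nilpotent Polynomials and the Vanishing Conjecture in Low Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta$ be the Laplace operator on $\bC^n$. Zhao's vanishing conjecture asserts that $\Delta^mP^{m+1}=0$ for $m\gg0$ if the polynomial $P$ has a nilpotent Hessian matrix. It is false, and the smallest counterexamples so far have $28$ variables, or $30$ if $P$ is homogeneous, or $36$ if $P$ is a homogeneous quartic. We lower these numbers to $12$, $14$ and $32$, with $\Delta^mP^{m+1}\neq0$ for every $m$. In the other direction we prove the conjecture for $n=5$, the first open case. We also settle Zhao's conjecture that $\Delta^mP^m=0$ for $m\gg0$ forces Hessian nilpotency: it is true for polynomials and false for power series.
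\end{abstract}

\keywords{Hessian nilpotent polynomials, vanishing conjecture, deformed inversion pairs, Jacobian conjecture.}
\subjclass[2020]{14R15, 31B05}
\maketitle
\tableofcontents

\section{\bf Introduction}

Let $z=(z_1,\dots,z_n)$ and $\Delta=\sum_i\p^2/\p z_i^2$. A polynomial $P(z)$ is called HN ({\it Hessian nilpotent}) if its Hessian matrix $\Hes P$ is nilpotent. Zhao \cite{Z1} proved that this happens exactly when $\Delta^mP^m=0$ for all $m\ge1$. His {\it vanishing conjecture} states that then $\Delta^mP^{m+1}=0$ for $m\gg0$. Using the gradient reduction of de Bondt and van den Essen \cite{BE1} (see also Meng \cite{M}), he showed that the Jacobian conjecture is equivalent to the vanishing conjecture, and also to its restrictions to homogeneous polynomials and to homogeneous quartics \cite[Theorem 7.2]{Z1}.

In July 2026 Alp\"oge \cite{A} announced a counterexample to the Jacobian conjecture in dimension three. So all three forms of the vanishing conjecture fail, and the question is now in which dimensions they do. Homogeneous quartic counterexamples in $48$, $40$ and $38$ variables came from work of Thompson, Santib\'a\~nez-Leal, MacFarlane, van Rijn and Prellberg; see \cite{P} for this history. The best bounds known to us are those of de Bondt \cite{B2}. On the positive side, the conjecture holds for $n\le4$, and for homogeneous $P$ when $n\le5$ \cite{BE2}. The five-variable examples of \cite{MY} and \cite{D} concern other problems, namely constant Hessian determinants and an operator of order three.\footnote{The preprint \cite{S} announces a non-injective unipotent map attached to a homogeneous sextic in five variables. A gradient map of this kind would already contradict \cite{BE2}.}

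Our main result, Theorem \ref{main}, gives the following bounds for the least number of variables of a counterexample.
\begin{center}
\begin{tabular}{l|c|c}
class of $P$ & by \cite{BE2}, \cite{B2} & this paper\\ \hline
arbitrary & $5\le n\le 28$ & $6\le n\le 12$\\
homogeneous & $6\le n\le 30$ & $6\le n\le 14$\\
degree $4$ & $5\le n\le 34$ & $6\le n\le 30$\\
homogeneous of degree $4$ & $6\le n\le 36$ & $6\le n\le 32$
\end{tabular}
\end{center}
The examples in the first two rows have degree $8$, like those of \cite{B2}. We do not determine the exact value in any row.

We also remove the nilpotency hypothesis from Zhao's correspondence between vanishing and invertibility. In \cite[Conjecture 4.4]{Z1}, and again in \cite[Conjecture 6.4]{Z2}, he conjectured that $\Delta^mP^m=0$ for $m\gg0$ already implies that $P$ is HN. Theorem \ref{window} proves this for polynomials, in an effective form, and Proposition \ref{series} disproves it for power series. It follows that {\it for any polynomial $P$ of order at least two, $\Delta^mP^{m+1}=0$ for $m\gg0$ if and only if $z-t\nabla P$ is an automorphism over $\bC[t]$.}

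The paper is arranged as follows. Section \ref{S2} fixes notation and recalls the passage from nilpotent Jacobian matrices to HN polynomials. Section \ref{S3} treats Zhao's Conjecture 4.4. In Section \ref{S4} we derive from Alp\"oge's map two maps with nilpotent Jacobian matrix, one in six variables and a cubic one in fifteen. In Section \ref{S5} we show that an HN polynomial in five variables has a constant directional derivative. Section \ref{S6} collects the consequences for the vanishing conjectures.

Finally, a remark on what is borrowed. Adding variables to lower a degree, or to make a family linear in $t$, is the method of Bass, Connell and Wright \cite{BCW}. Van Rijn and de Bondt made it economical by counting only the cubic components (see \cite{B2}, \cite{P}). Our savings come from three choices. We use source coordinates in which one component of Alp\"oge's map is cubic, we use that component as a multiplier in the other two, and in the six-variable example we leave one variable unscaled.

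\section{\bf Deformed Inversion Pairs and the Symmetric Lift}\label{S2}

\subsection{Notation and Conventions}
\begin{enumerate}
\item $\ip{\cdot}{\cdot}$ is the standard bilinear form on $\bC^n$, $JH$ is the Jacobian matrix of a map $H$, and $\p_u$ is the derivative in the direction $u$.
\item $o(P)$ is the order of $P$ at the origin. As in \cite{Z1}, the vanishing conjecture refers to polynomials with $o(P)\ge2$.
\item For $o(P)\ge2$ put $F_t=z-t\nabla P$. Its formal inverse is $G_t=z+t\nabla Q_t$ for a unique $Q_t$ with $o(Q_t)\ge2$, the {\it deformed inversion pair} of $P$.
\end{enumerate}

We use the following results of \cite[Theorems 2.6, 3.4, 6.2]{Z1}.

\begin{theo}[Zhao]\label{zhao}
Let $P\in\bC[z]$ with $o(P)\ge2$.

$(a)$ $Q_t\in\bC[z][[t]]$ solves $\p_tQ_t=\frac12\ip{\nabla Q_t}{\nabla Q_t}$ with $Q_0=P$.

$(b)$ If $P$ is HN, then
\begin{equation}\label{Qt}
Q_t=\sum_{m\ge0}\frac{t^m\,\Delta^mP^{m+1}}{2^m\,m!\,(m+1)!}.
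\end{equation}

$(c)$ If $P$ is HN, the condition ``$\Delta^mP^{m+k}=0$ for $m\gg0$'' does not depend on $k\ge1$.
\end{theo}

\subsection{The Symmetric Lift}
Let $X=(X_1,\dots,X_N)$ and $H\in\bC[X]^N$ with $H(0)=0$. Let $\Psi_t\in\bC[X][[t]]^N$ be the formal inverse of $X+tH$. We call $H$ {\it persistent} if $JH$ is nilpotent and every power of $t$ occurs in $\Psi_t$. The construction in the next lemma is that of \cite{BE1} and \cite{M}.

\begin{lemma}\label{lift}
Let $H$ be persistent of degree $\delta$. Then there are HN polynomials $P$, with $o(P)\ge2$ and $\Delta^mP^{m+1}\ne0$ for all $m\ge0$, of the following kinds: one of degree $\delta+1$ in $2N$ variables, and a homogeneous one of each degree $d\ge\delta+1$ in $2N+2$ variables.
\end{lemma}

\begin{proof}
On $\bC^{2N}$ put $X_j=(z_j+iz_{N+j})/\sqrt2$, $Y_j=(z_j-iz_{N+j})/\sqrt2$ and
\begin{equation}\label{PH}
P=-\sum_{j=1}^N Y_jH_j(X).
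\end{equation}
In the coordinates $(X,Y)$ the gradient is $(\p_Y,\p_X)$. Thus
$F_t=(X+tH,\ Y+t(JH)^{\top}Y)$, whose Jacobian is $1$ for all $t$. So $P$ is HN. Comparing $X$-components in $G_t$ gives $\Psi_t=X+t\,\p_YQ_t$. By Eq.\,\eqref{Qt}, the coefficient of $t^{m+1}$ in $\Psi_t$ is
\begin{equation}\label{coef}
\frac{\p_Y\,\Delta^mP^{m+1}}{2^m\,m!\,(m+1)!},
\end{equation}
and hence $\Delta^mP^{m+1}\ne0$.

For the homogeneous case replace $H$ by $(X_0^{d-1}H(X/X_0),\,0)$ in the variables $(X,X_0)$. Its Jacobian matrix is block triangular with nilpotent diagonal blocks. Setting $X_0=1$ shows that it is persistent.
\end{proof}

\section{\bf A Criterion for Hessian Nilpotency}\label{S3}

We begin with an identity that holds for every polynomial. Its proof uses the series $\exp(\frac t{2s}\Delta)\exp(sP)$, which Zhao used for HN polynomials in the proof of \cite[Theorem 3.4]{Z1}, together with the familiar leading term of a WKB expansion.

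\begin{propo}\label{ident}
Let $P\in\bC[z]$ with $o(P)\ge2$. Put $D=\det(I-t\Hes P)$ and $R=\frac t2\ip{\nabla P}{\nabla P}-P$. Then, in $\bC[z][[t]]$,
\begin{equation}\label{E-ident}
D^{-1/2}=\sum_{j,k\ge0}\frac{t^{j+k}\,R^j\;(\Delta^{j+k}P^k)(F_t)}{2^{j+k}\,j!\,k!\,(j+k)!}.
\end{equation}
\end{propo}

\begin{proof}
In $\bC[z]((s))[[t]]$ set $E=\exp(\frac t{2s}\Delta)e^{sP}$ and $B=e^{-sQ_t}E$. From $\p_tE=\frac1{2s}\Delta E$ and Theorem \ref{zhao}$(a)$ we get
\[
\p_tB=\ip{\nabla Q_t}{\nabla B}+\tfrac12(\Delta Q_t)B+\tfrac1{2s}\Delta B,\qquad B|_{t=0}=1.
\]
By induction on the power of $t$, no positive power of $s$ occurs in $B$. So the coefficient $B_0$ of $s^0$ satisfies the same equation without the last term.

The relation $G_t(F_t)=z$ means $(\nabla Q_t)(F_t)=\nabla P$. Differentiating it gives $(\Hes Q_t)(F_t)=\Hes P\,(I-t\Hes P)^{-1}$, so $(\Delta Q_t)(F_t)=-\p_t\log D$. Hence $\beta=B_0(F_t)$ satisfies $\p_t\beta=-\frac12\beta\,\p_t\log D$, and $\beta=D^{-1/2}$. Similarly $\p_t(Q_t(F_t))=-\frac12\ip{\nabla P}{\nabla P}$, so $Q_t(F_t)=-R$.

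On the other hand, the coefficient of $s^{-j}$ in $E$ is, for $j\ge0$,
\[
E_{-j}=\sum_{k\ge0}\frac{t^{j+k}\Delta^{j+k}P^k}{2^{j+k}(j+k)!\,k!},
\]
and $B_0=\sum_{j\ge0}(-Q_t)^jE_{-j}/j!$. Now substitute $F_t$ for $z$.
\end{proof}

\begin{theo}\label{window}
Let $P\in\bC[z]$ have degree $d$ and $o(P)\ge2$, and let $M\ge0$. If $\Delta^mP^m=0$ for $M<m\le 2(d-1)M+n$, then $P$ is HN.
\end{theo}

\begin{proof}
Put $L=2(d-1)M+n$. In Eq.\,\eqref{E-ident} the terms with $M<k\le L$ vanish, and those with $k>L$ are divisible by $t^{L+1}$. The term $(j,k)$ is zero unless $2(j+k)\le kd$. It is a polynomial whose degree in $t$ is at most
\[
(j+k)+j+\bigl(kd-2(j+k)\bigr)=k(d-1).
\]
So the terms with $k\le M$ add up to a polynomial $\beta_M\in\bC[z,t]$ of degree at most $(d-1)M$ in $t$. Then $\beta_M^2D-1$ has degree at most $L$ in $t$ and is divisible by $t^{L+1}$, so it is zero. Thus $D$ is a unit of $\bC[z,t]$, which forces $D=1$.
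\end{proof}

The case $M=0$ is the criterion of \cite[Theorem 4.3]{Z1} for polynomials.

\begin{corol}\label{equiv}
Let $P\in\bC[z]$ with $o(P)\ge2$, and let $k\ge1$. Then $\Delta^mP^{m+k}=0$ for $m\gg0$ if and only if $(z,t)\mapsto(F_t(z),t)$ is a polynomial automorphism.
\end{corol}

\begin{proof}
Either condition implies that $P$ is HN. For the first, apply $\Delta^k$ and Theorem \ref{window}. For the second, the Jacobian $D$ is a unit. For HN polynomials both conditions say that $Q_t$ is a polynomial, by Theorem \ref{zhao}.
\end{proof}

\begin{propo}\label{series}
There is a convergent power series $P$ in five variables, with $o(P)=2$, such that $\Delta^mP^m=0$ for all $m\ge2$ but $\Delta P\ne0$.
\end{propo}

\begin{proof}
Let $\rho=((1+z_1)^2+z_2^2+z_3^2)^{1/2}$, $\ell=z_4+iz_5$ and $P=\ell^2\rho$. All powers of $\ell$ are harmonic, and $\Delta\rho^j=(j+1)j\rho^{j-2}$. Hence
\[
\Delta^mP^m=(m+1)\,m\,(m-1)\cdots(2-m)\,\ell^{2m}\rho^{-m}.
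\]
The product contains the factor $0$ exactly when $m\ge2$.
\end{proof}

\section{\bf Two Maps with Nilpotent Jacobian Matrix}\label{S4}

\subsection{Alp\"oge's Map}
Take coordinates $(x,w,\zeta)$ on $\bC^3$ and put
\begin{equation}\label{yp}
y=2w-3x\zeta,\qquad p=3w-4x\zeta .
\end{equation}
Then $w=3p-4y$ and $3y=2p-x\zeta$, so $(x,p,\zeta)$ is also a coordinate system. Define
\begin{equation}\label{abc}
\begin{aligned}
c&=x-x^2p,\\
b&=3p-4y+6xyp-3y^2c,\\
a&=\zeta+6yp-5y^2+6xy^2p-2y^3c .
\end{aligned}
\end{equation}
In the coordinates $(x,y,\zeta)$, the triple $(a,2b,2c)$ is the map of \cite{A}. Its description by a cubic equation, used in the next proof, is known; see \cite{G} and the references in \cite{P}.

\begin{lemma}\label{base}
$(a)$ The Jacobian of $(c,b,a)$ with respect to $(x,w,\zeta)$ is $1$.

$(b)$ Substitute elements of $\bC[[t]]$ for $x,w,\zeta$, in such a way that $a=0$ and $t$ divides $xp$ and $xy$. Then $t$ divides $bc$, and
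\[
x=c\sum_{k\ge0}\binom{2k+1}{k}(bc)^k .
\]
\end{lemma}

\begin{proof}
Put $r=1/x$ and $T=r+y$. Expanding, with $cr=1-xp$ and $r(2p-3y)=\zeta$, gives
\begin{equation}\label{sweep}
b=r+2T-3cT^2,\qquad a=rT+T^2-2cT^3 .
\end{equation}
The three Jacobians
\[
\frac{\p(c,b,a)}{\p(c,r,T)},\qquad \frac{\p(c,r,T)}{\p(x,y,p)},\qquad \frac{\p(x,y,p)}{\p(x,w,\zeta)}
\]
equal $r$, $1$ and $x$. This proves $(a)$.

Let $W=cT=(1-xp)(1+xy)$. Eq.\,\eqref{sweep} yields the polynomial identities
\[
W^3-W^2+bcW=ac^2,\qquad x(3W^2-2W+bc)=c .
\]
In $(b)$ we have $W\equiv1 \pmod t$. So $W^2-W+bc=0$, $2W-1=\sqrt{1-4bc}$ and $xW(2W-1)=c$. Therefore $x/c$ is the expansion of $\bigl((1-4bc)^{-1/2}-1\bigr)/(2bc)$ in powers of $bc$, which is the stated series.
\end{proof}

\subsection{A Map in Six Variables}
In the variables $X_1,\dots,X_6$ put
\[
x=X_1,\qquad w=X_2-3X_1X_4,\qquad \zeta=X_3,
\]
and let $y,p$ be given by Eq.\,\eqref{yp}. Define
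\begin{equation}\label{H6}
\begin{aligned}
H_1&=-x^2p, & H_4&=y^2,\\
H_2&=6xyp-3X_4x^2p, & H_5&=y^3,\\
H_3&=6yp-5y^2+2xX_5-X_6,\qquad & H_6&=6xy^2p-2X_5x^2p .
\end{aligned}
\end{equation}

\begin{propo}\label{six}
The map $H$ in Eq.\,\eqref{H6} has degree $7$ and is persistent.
\end{propo}

\begin{proof}
Since $y$ and $p$ are quadratic, the degree is $7$. Write the value of $(c,b,a)$ at $(x,tw,t\zeta)$ as $(c_t,\,tb_t,\,ta_t)$. Then
\begin{align*}
c_t&=x-tx^2p,\\
b_t&=w+6txyp-3ty^2c_t,\\
a_t&=\zeta+t(6yp-5y^2)+6t^2xy^2p-2t^2y^3c_t .
\end{align*}
By Lemma \ref{base}$(a)$, $(c_t,b_t,a_t)$ has Jacobian $1$ with respect to $(x,w,\zeta)$. For $\Phi=X+tH$, substitution gives
\begin{equation}\label{Phi6}
\Phi_1=c_t,\qquad \Phi_2-3\Phi_1\Phi_4=b_t,\qquad \Phi_3+t\Phi_6-2t\Phi_1\Phi_5=a_t .
\end{equation}
So $\Phi$ differs from $(c_t,b_t,a_t,\Phi_4,\Phi_5,\Phi_6)$ by a triangular automorphism of the target with Jacobian $1$. The coordinates $(x,w,\zeta,X_4,X_5,X_6)$ have Jacobian $1$ with respect to $X$. In them, the latter map has a block triangular Jacobian matrix with determinant $1$. Hence $\det(I+tJH)=1$, and $JH$ is nilpotent.

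Now evaluate $\Psi_t$ at $(1,1,0,0,0,0)$. By Eq.\,\eqref{Phi6} the resulting series satisfy $(c_t,b_t,a_t)=(1,1,0)$. Lemma \ref{base}$(b)$, applied to $(x,tw,t\zeta)$, shows that the first component is
\begin{equation}\label{ser6}
\sum_{k\ge0}\binom{2k+1}{k}t^k .
\end{equation}
None of its coefficients is zero.
\end{proof}

\subsection{A Cubic Map in Fifteen Variables}
Here we use the coordinates $(x,p,\zeta)$, in which $c$ is cubic and $y=(2p-x\zeta)/3$ is quadratic. Introduce variables $s_1,\dots,s_7$ and put
\begin{align*}
S_1&=y-s_1, & S_5&=2s_1^3+3s_3S_1-2s_1\zeta-s_5,\\
S_2&=xp-s_2, & S_6&=xs_4-s_6,\\
S_3&=s_1^2-s_3, & S_7&=4ps_1+xs_5-s_7,\\
S_4&=6s_1y-3s_1^2-2\zeta-s_4,
\end{align*}
and
\begin{align*}
B&=3p-4y-2x\zeta+4xp^2-xs_4+xs_2s_4+xps_6-s_2s_6,\\
A&=\zeta+3py+3ps_1-6s_1y+s_1^2-2x\zeta s_1-xs_5\\
&\qquad+s_2(4ps_1+xs_5)+xps_7-s_2s_7 .
\end{align*}

\begin{lemma}\label{ten}
We have
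\begin{align}
b&=B+S_2S_6-c\,(3S_1^2+S_4),\label{bB}\\
a&=A+S_1b-S_1^2+S_2S_7-c\,(S_5+3S_1S_3-S_1^3).\label{aA}
\end{align}
The map $K=(c,B,A,S_4,S_5,S_1,S_2,S_3,S_6,S_7)$ of $\bC^{10}$ has a nonzero constant Jacobian. Its first five components are cubic and the others are quadratic.
\end{lemma}

\begin{proof}
We use two identities:
\begin{gather}
6xyp=4xp^2-2x\zeta+2c\zeta,\label{i1}\\
xp\,g=S_2(g-s)+s_2g+xps-s_2s\qquad\text{for any } g,\ s.\label{i2}
\end{gather}
By Eq.\,\eqref{i1},
\[
b=3p-4y-2x\zeta+4xp^2-c(3y^2-2\zeta),
\]
and $3y^2-2\zeta=3S_1^2+S_4+s_4$. Write $-cs_4=-xs_4+xp\cdot xs_4$ and apply Eq.\,\eqref{i2} with $g=xs_4$, $s=s_6$. This gives Eq.\,\eqref{bB}.

Next, $y=s_1+S_1$ and Eq.\,\eqref{abc} give
\begin{align*}
a-S_1b&=\zeta+3py+3ps_1-6s_1y+s_1^2-S_1^2\\
&\qquad+6xyp\,s_1-c\,(2s_1^3+3s_1^2S_1-S_1^3).
\end{align*}
By Eq.\,\eqref{i1} and the definitions of $S_3$ and $S_5$, the second line equals
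\[
-2x\zeta s_1-xs_5+xp\,(4ps_1+xs_5)-c\,(S_5+3S_1S_3-S_1^3).
\]
Eq.\,\eqref{i2} with $g=4ps_1+xs_5$ and $s=s_7$ now gives Eq.\,\eqref{aA}.

Thus $K$ differs from $(c,b,a,S_1,\dots,S_7)$ by an automorphism of the target. Each $S_j+s_j$ depends only on $x,p,\zeta,s_1,\dots,s_{j-1}$. So the Jacobian is a nonzero constant by Lemma \ref{base}$(a)$. The degrees are read off from the definitions.
\end{proof}

\begin{propo}\label{fifteen}
There is a persistent map of degree $3$ in $15$ variables.
\end{propo}

\begin{proof}
We have $K(0)=0$, and the linear parts of the components of $K$ form a coordinate system $X=(X_1,\dots,X_{10})$ with $X_1=x$. In it
\[
K=X+K_2(X)+(K_3(X),0),
\]
where $K_2$ is a vector of ten quadratic forms and $K_3$ is a vector of five cubic forms. The Jacobian of $K$ is now $1$. With five more variables $U$, put
\[
H(X,U)=\bigl(K_2(X)-(U,0),\ K_3(X)\bigr).
\]
Write $(X,U)+tH=(\Phi',\Phi'')$, where $\Phi''=U+tK_3(X)$. Then
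\[
\Phi'+t(\Phi'',0)=t^{-1}K(tX).
\]
As before, it follows that $\det(I+tJH)=1$.

Evaluate $\Psi_t$ at the point $\Phi'=(1,1,0,\dots,0)$, $\Phi''=(1,0,0,0,0)$. Then $K(tX)=(t+t^2,t,0,\dots,0)$. By Eqs.\,\eqref{bB} and \eqref{aA}, at the point $tX$ we have $(c,b,a)=(t+t^2,t,0)$. Lemma \ref{base}$(b)$ gives
\[
X_1=\sum_{k\ge0}\binom{2k+1}{k}t^{2k}(1+t)^{k+1},
\]
and every coefficient of this series is positive.
\end{proof}

\section{\bf Hessian Nilpotent Polynomials in Five Variables}\label{S5}

Call $P$ {\it degenerate} if $\ip v{\nabla P}$ is constant for some vector $v\ne0$. This section proves the following theorem.

\begin{theo}\label{five}
Every HN polynomial in five variables is degenerate.
\end{theo}

Write $\cN=\Hes P$. We work holomorphically on a small ball where all the ranks that occur are constant. The plan is to produce a foliation by hyperplanes and then apply the next lemma. The obstructions to such a foliation satisfy Riccati equations along lines. They must vanish, because otherwise a polynomial would have a pole.

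\begin{lemma}\label{hyper}
Let $P$ be HN. Suppose that a ball is foliated by pieces of hyperplanes $\ip{\nu(\sigma)}z=\rho(\sigma)$, depending holomorphically on $\sigma$, and that $\ip{\nu(\sigma)}{\nabla P}$ is constant on the piece with parameter $\sigma$. Then $P$ is degenerate.
\end{lemma}

\begin{proof}
Let $h_\sigma$ be $\ip{\nu(\sigma)}{\nabla P}$ minus that constant. On the hyperplane, its gradient $\cN\nu(\sigma)$ is a multiple of $\nu(\sigma)$, so it is zero by nilpotency. Thus $(\ip{\nu(\sigma)}z-\rho(\sigma))^2$ divides $h_\sigma$. If $\nu(\sigma)$ has a constant direction, then $\cN\nu=0$ on the ball and we are done.

Otherwise let $U$ be the span of the $\nu(\sigma)$, so $\dim U\ge2$. Let $\Sigma\subset\mathbb P(U)$ be the Zariski closure of their directions. It is irreducible and has positive dimension. Suppose that $P$ is not degenerate. Let $\delta\ge1$ be the largest degree of $\ip v{\nabla P}$ for $v\in U$, and let $\Lambda(v,z)$ be its homogeneous part of degree $\delta$. Then $\Lambda\ne0$ is linear in $v$, and $\ip{\nu(\sigma)}z^2$ divides $\Lambda(\nu(\sigma),z)$.

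Hence $\Lambda(\cdot,z)$ vanishes on $\Sigma\cap z^\perp$. For general $z$ this set spans $U\cap z^\perp$, since a general hyperplane section of an irreducible nondegenerate variety of positive dimension spans the hyperplane \cite[Proposition 18.10]{H}. So $\Lambda(v,z)=m(z)\ip vz$ on $U$, and $m\ne0$ is a polynomial because $\dim U\ge2$. But $m$ is divisible by the infinitely many non-proportional forms $\ip{\nu(\sigma)}z$, a contradiction.
\end{proof}

\subsection{Hessians of Rank Four}

\begin{propo}\label{rk4}
Theorem \ref{five} holds if $\cN$ has rank $4$.
\end{propo}

\begin{proof}
The symmetric matrix $\cN$ has a single Jordan block. So there is a local frame $e_1,\dots,e_5$ with $\cN e_j=e_{j-1}$ (where $e_0=0$) and $\ip{e_j}{e_k}=\delta_{j+k,6}$. Let $V_j$ be the span of $e_1,\dots,e_j$, so that $V_j^\perp=V_{5-j}$. Put
\[
\tau_{ijk}=P'''(e_i,e_j,e_k),\qquad \Gamma_{ijk}=\ip{\p_{e_i}e_j}{e_k}=-\Gamma_{ikj},
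\]
and call $i+j+k$ the weight. The array $\tau$ is symmetric. Differentiating the constant $\ip{\cN e_j}{e_k}$ gives $\tau_{ijk}=\Gamma_{i,j-1,k}-\Gamma_{i,j,k-1}$. Hence
\begin{gather}
\Gamma_{ijk}=-(\tau_{i,j,k+1}+\tau_{i,j-1,k+2}+\dots+\tau_{i,1,j+k})\quad (j+k\le5),\label{Gam}\\
\Gamma_{i15}=\tau_{i25}+\tau_{i34}.\label{Gam15}
\end{gather}
Taking $k=0$ in Eq.\,\eqref{Gam} gives, for every $i$,
\[
\tau_{i11}=\tau_{i12}=2\tau_{i13}+\tau_{i22}=\tau_{i14}+\tau_{i23}=2\tau_{i15}+2\tau_{i24}+\tau_{i33}=0 .
\]
These relations give $\tau_{222}=\tau_{223}=\tau_{133}=0$. They also give $\tau_{224}=-2\tau_{134}$, $\tau_{233}=-\tau_{134}$ and $2\tau_{224}+\tau_{233}=0$. So $\tau$ vanishes in weights at most $8$. In weights $9$ and $10$ they give
\begin{gather*}
\tau_{225}=-2\tau_{135},\qquad \tau_{234}=-\tau_{144},\qquad \tau_{333}=2\tau_{144}-2\tau_{135},\\
\tau_{235}=-\tau_{145},\qquad \tau_{334}=-2\tau_{145}-2\tau_{244}.
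\end{gather*}
With Eqs.\,\eqref{Gam} and \eqref{Gam15} we obtain
\begin{align}
\Gamma_{323}&=\tau_{144}-\tau_{135},&\Gamma_{521}&=\tau_{135},&\Gamma_{215}&=-\Gamma_{323}-3\Gamma_{521},\label{w9}\\
\Gamma_{432}&=\tau_{145}+\tau_{244},&\Gamma_{531}&=\tau_{145},&\Gamma_{315}&=-2\Gamma_{432}-\Gamma_{531}.\label{w10}
\end{align}

Let $q\in\{2,3,4\}$, and suppose that $\tau$ vanishes in weights at most $q+6$. By Eq.\,\eqref{Gam}, $\Gamma_{ijk}=0$ whenever $j+k\le5$ and $i+j+k\le q+5$. So $\p_{e_i}e_j\in V_j$ for $i\le q$ and all $j$. Thus $V_q$ is integrable, its leaves are pieces of affine spaces, and the whole flag is constant on each leaf.

For $q=2,3$ we now show that $\tau$ also vanishes in weight $q+7$. Fix $z_0$. Choose a vector field $u=\sum_{j\le q}u_je_j$ that is constant on each leaf and equals $e_q$ at $z_0$. Differentiating $\p_uu=0$ gives $\p_u(Ju)=-(Ju)^2$. The matrix $Ju$ kills $V_q$. For $i>q$ and $k\le6-i$ we have
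\[
\ip{(Ju)e_i}{e_k}=\sum_{j\le q}u_j\Gamma_{ijk},
\]
and this is zero if $k<6-i$. So $Ju$ preserves the flag and acts on $V_i/V_{i-1}$ by $\alpha_i=u_q\Gamma_{i,q,6-i}$.

On the line $z_0+\epsilon u(z_0)$ we therefore have $d\alpha_i/d\epsilon=-\alpha_i^2$. So each $\alpha_i$ is either $0$ or of the form $1/(\epsilon-\epsilon_i)$. By Eq.\,\eqref{Gam15}, $\Gamma_{j15}=0$ for $j<q$, so $de_1/d\epsilon=u_q\Gamma_{q15}\,e_1$. By Eqs.\,\eqref{w9} and \eqref{w10},
\[
\frac{de_1}{d\epsilon}=-(\alpha_3+3\alpha_5)\,e_1\quad(q=2),\qquad
\frac{de_1}{d\epsilon}=-(2\alpha_4+\alpha_5)\,e_1\quad(q=3).
\]
If one of the $\alpha_i$ in the relevant formula were nonzero, then $e_1e_1^{\top}$ would be a rational function of $\epsilon$ with a pole. But $e_1e_1^{\top}=\cN^4$ is a polynomial. So these $\alpha_i$ vanish. Since $z_0$ is arbitrary, Eqs.\,\eqref{w9} and \eqref{w10} show that $\tau$ vanishes in weight $q+7$.

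We thus reach $q=4$. The leaves of $V_4$ are pieces of hyperplanes with normal $e_1$. As $\cN e_1=0$, Lemma \ref{hyper} applies.
\end{proof}

\subsection{Hessians of Rank at Most Three}
Polynomial Hessians of small rank are studied by other methods in \cite{B1}. The argument below does not depend on that work.

\begin{propo}\label{rk3}
Theorem \ref{five} holds if $\cN$ has rank $r\le3$.
\end{propo}

\begin{proof}
The local image of $w=\nabla P$ is a manifold $W$ of dimension $r$. Let $T$ be its tangent space. For tangent vector fields $X,Y$, let $\mathrm{II}(X,Y)$ be the class of $\p_XY$ modulo $T$. If $\mathrm{II}=0$, then $W$ lies in a hyperplane and $P$ is degenerate. So assume $\mathrm{II}\ne0$.

\smallskip
{\it Step 1: a space of nilpotent forms.} Take coordinates $s_1,\dots,s_r$ on $W$, and denote derivatives in them by subscripts. The function $\ip zw-P$ has differential $\ip z{dw}$. So it is a function $\psi(s)$, and $\ip z{w_i}=\psi_i$. Hence the fibres of $\nabla P$ are pieces of affine spaces parallel to $T^\perp$. Differentiating once more gives
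\begin{equation}\label{theta}
\ip{dz}{w_i}=\sum_j\theta_{ij}\,ds_j,\qquad \theta_{ij}=\psi_{ij}-\ip z{w_{ij}} .
\end{equation}
So $\theta$ is a nondegenerate symmetric form on $T$, and $\cN=\sum(\theta^{-1})_{ij}\,w_iw_j^{\top}$.

On a fibre, both $\theta$ and $\theta^{-1}$ are polynomial in $z$, so $\det\theta$ is constant. With $g_{ij}=\ip{w_i}{w_j}$ we also have $\det(I+t\theta^{-1}g)=\det(I+t\cN)=1$. Let $\cQ\ne0$ be the space spanned by $g$ and the forms $\ip k{\mathrm{II}}$ with $k\in T^\perp$. It follows that $\det(\theta+q)=\det\theta$ for all $q\in\cQ$. In other words, $\theta^{-1}q$ is nilpotent.

\smallskip
{\it Step 2: a common factor.} Write $(\cdot,\cdot)$ for the form $\theta^{-1}$ on covectors. A nonzero $q\in\cQ$ has rank at most two, so it is a product $\ell\ell'$ of linear forms. The traces of $\theta^{-1}q$ and of its square vanish. After exchanging the factors if necessary, this gives $(\ell,\ell)=(\ell,\ell')=0$.

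The factor $\ell$ is the same for all $q$, up to a scalar. Otherwise we would have two such factors with $(\ell_1,\ell_2)=1$, because $r\le3$. Then $q_i=\alpha_i\ell_i^2+\beta_i\ell_i\ell_3$, where $\ell_3$ is a unit covector orthogonal to $\ell_1$ and $\ell_2$ (and $\beta_i=0$ if $r=2$). Since $q_1+\lambda q_2$ is singular for all $\lambda$, we get $\alpha_1\beta_2=\alpha_2\beta_1=0$. Since $\theta^{-1}q_1\theta^{-1}q_2$ has trace zero, we get $2\alpha_1\alpha_2+\beta_1\beta_2=0$. These equations force $q_1=0$ or $q_2=0$, a contradiction.

As a factor of the forms in $\cQ$, the covector $\ell$ depends only on the point of $W$, up to a scalar. Put $\Pi=\ker\ell\subset T$, and let $\nu$ be the vector $\theta$-dual to $\ell$. Then $\nu\in\Pi$, and $\nu$ lies in the kernel of every $q\in\cQ$. Both $g$ and $\mathrm{II}$ vanish on $\Pi\times\Pi$.

\smallskip
{\it Step 3: the leaves of $\Pi$ are affine.} Let $X,Y$ be fields in $\Pi$, and let $Z$ be a tangent field with $\ell(Z)=1$. We know that $\p_XY\in T$, and we claim that $\ell(\p_XY)=0$. Differentiating $\ip YY=0$ gives $\ell(\p_XY)\ip ZY=0$. This proves the claim unless $Z\perp\Pi$.

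Suppose that $Z\perp\Pi$. Then $\mathrm{II}(Z,\Pi)=0$. For $r=2$ this holds because $\nu$ spans $\Pi$. For $r=3$ we have $T^\perp=\Pi$, and $(k,Y)\mapsto\ip k{\p_ZY}$ is a skew form on the plane $\Pi$. It has $\nu$ in its kernel, so it is zero. Thus $\mathrm{II}(\Pi,T)=0$ and $\mathrm{II}(Z,Z)\ne0$. Now
\[
\p_Z\p_XY=\p_X\p_ZY+\p_{[Z,X]}Y\in T,
\]
so $\ell(\p_XY)\,\mathrm{II}(Z,Z)=0$, and the claim follows.

We may therefore parametrize $W$ as $w=m(\sigma)+\sum_a\lambda_a\pi_a(\sigma)$, where the $\pi_a(\sigma)$ are a basis of $\Pi(\sigma)$, and we may take $\ell=d\sigma$. Regard $\sigma$ and the $\lambda_a$ as functions of $z$. Eq.\,\eqref{theta} says that $\nabla\sigma=\nu$. Write $\nu=\sum\nu_a\pi_a$, and put
\[
\nu'=\sum\nu_a\pi_a'(\sigma),\qquad w'=m'(\sigma)+\sum\lambda_a\pi_a'(\sigma).
\]
Note that $w'\notin\Pi$.

\smallskip
{\it Step 4: $\nu'\in\Pi$.} Fix a value of $\sigma$ and a vector $u\perp\Pi(\sigma)$. The normal $\nu$ of the level set of $\sigma$ lies in $\Pi(\sigma)$. So this level set is locally a union of lines $z+\epsilon u$. On such a line put $\varphi=\ip u{w'}$ and $\alpha=\ip u{\nu'}$. Since $w$ and $\nu$ are gradients,
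\[
\p_uw=\nabla\ip uw=\varphi\nu,\qquad \p_u\nu=\nabla\ip u\nu=\alpha\nu .
\]
Hence $\p_u\lambda_a=\varphi\nu_a$ and $\p_u\nu_a=\alpha\nu_a$. This gives $\p_u\varphi=\alpha\varphi$ and $\p_u\alpha=\alpha^2$.

If $\alpha\ne0$, then $\alpha=1/(\epsilon_0-\epsilon)$, and $\cN u=\varphi\nu$ is a constant vector divided by $(\epsilon_0-\epsilon)^2$. As $\cN u$ is a polynomial, $\varphi=0$. So $\ip u{w'}\ip u{\nu'}=0$ for every $u\perp\Pi$. The first factor is a nonzero linear function of $u$, so the second vanishes identically. Thus $\nu'\in\Pi$.

\smallskip
{\it Step 5: conclusion.} Suppose first that $\Pi(\sigma)$ is not constant. For general $\sigma$, the linear map $\Pi\to\bC^5/\Pi$ given by $\pi_a\mapsto\pi_a'$ is nonzero, and it kills $\nu$. Since $\dim\Pi\le2$, the direction of $\nu$ depends on $\sigma$ alone.

Suppose next that $\Pi$ is constant, and take the $\pi_a$ constant. As $\Pi$ is isotropic, $\ip{\pi_a}{\nabla P}=\ip{\pi_a}{m(\sigma)}=:h_a(\sigma)$. So $\cN\pi_a=h_a'\nu$, and nilpotency gives $\sum\nu_ah_a'=0$. Either all $h_a'$ vanish and $P$ is degenerate, or again the direction of $\nu$ depends on $\sigma$ alone.

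In the remaining cases the level sets of $\sigma$ are pieces of hyperplanes with normal in $\Pi(\sigma)$. On each of them $\nabla P\in m(\sigma)+\Pi(\sigma)$. Since $\Pi(\sigma)$ is isotropic, Lemma \ref{hyper} applies.
\end{proof}

Propositions \ref{rk4} and \ref{rk3} together prove Theorem \ref{five}.

\section{\bf The Vanishing Conjectures}\label{S6}

\begin{theo}\label{main}
$(a)$ The vanishing conjecture holds for all HN polynomials in at most five variables.

$(b)$ There are HN polynomials $P$, with $o(P)\ge2$ and $\Delta^mP^{m+1}\ne0$ for every $m\ge0$, of each of the following kinds:
\begin{enumerate}
\item of degree $8$ in $12$ variables;
\item homogeneous of any given degree $d\ge8$ in $14$ variables;
\item of degree $4$ in $30$ variables;
\item homogeneous of any given degree $d\ge4$ in $32$ variables.
\end{enumerate}
\end{theo}

\begin{proof}
Part $(b)$ follows from Lemma \ref{lift} and Propositions \ref{six} and \ref{fifteen}.

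For $(a)$ we use two known facts. The map $z-\nabla P$ is an automorphism for every HN polynomial in at most four variables \cite{BE2}. An injective polynomial map with nonzero constant Jacobian is an automorphism \cite[Theorem 2.1]{BCW}. By the second fact and Corollary \ref{equiv}, it suffices to show that $F_t$ is injective for every $t\in\bC$. By the first we may assume $n=5$.

Theorem \ref{five} and $o(P)\ge2$ give a vector $v\ne0$ with $\p_vP=0$. If $\ip vv\ne0$, an orthogonal change of coordinates makes $P$ a polynomial in four variables. If $\ip vv=0$, choose linear coordinates $(\xi,\eta,z')$ in which $\ip zz=2\xi\eta+\ip{z'}{z'}$ and $P=P(\xi,z')$. Then
\[
F_t=(\xi,\ \eta-t\,\p_\xi P,\ z'-t\nabla_{z'}P).
\]
Its Jacobian is $\det(I-t\Hes_{z'}P)$. So for each value of $\xi$, the polynomial $P(\xi,\cdot)$ is HN in three variables. In both cases $F_t$ is injective by \cite{BE2}.
\end{proof}

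We close with three remarks.
\begin{enumerate}
\item[$\bullet$] The twelve-variable example is given by Eqs.\,\eqref{PH} and \eqref{H6}. By Eqs.\,\eqref{coef} and \eqref{ser6}, at $X=(1,1,0,0,0,0)$ it satisfies
\[
\frac{\p}{\p Y_1}\Delta^mP^{m+1}=2^m\,m!\,(m+1)!\binom{2m+3}{m+1}\qquad(m\ge0).
\]

\item[$\bullet$] At $t=1$ the maps of Section \ref{S4} are stably equivalent to Alp\"oge's, so they are not injective. Together with their homogenizations, they give counterexamples to the Jacobian conjecture of the form $X+H$ with $JH$ nilpotent in dimension $6$, with $H$ homogeneous in dimension $7$, of degree three in dimension $10$, and with $H$ cubic homogeneous in dimension $16$. The corresponding dimensions in \cite{B2} are $14$, $15$, $12$ and $18$.

\item[$\bullet$] Adding unused variables shows that the vanishing conjecture fails for every $n\ge12$. It remains open for $6\le n\le11$. The homogeneous form remains open for $6\le n\le13$, and the homogeneous quartic form for $6\le n\le31$.
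\end{enumerate}

\end{document}
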